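\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref,amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Null foliations and the complex Laplacian]{Null foliations, Lee forms and Khan's conjecture on the complex Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\thispagestyle{empty}

\section*{Abstract}
\begin{quote}
{\footnotesize
We show that all the Hermitian structures of a compact real-analytic Riemannian manifold extend, as null foliations, to a single
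complexification, and that their Lee forms are uniformly bounded. This proves Khan's conjecture on the spectrum of the complex
Laplacian for real-analytic metrics, in every dimension. For smooth metrics, we prove the conjecture in real dimension four and,
in higher dimensions, for the locally conformally K\"ahler structures and for all the $k$-Gauduchon ones.}
\end{quote}

\section*{Introduction}

A Riemannian manifold $(M^{2n},g)$ may carry many Hermitian structures, that is, integrable orthogonal almost complex structures.
On the Euclidean $\R^4$ all of them are constant \cite{Woo} (see also \cite{SalVia}). On the other hand, a suitable flat six-torus
carries warped product structures built from elliptic functions of arbitrarily high degree \cite{BSV} (see also \cite{WYZ}).
Thus the metric gives no bound on $\nabla J$.

The complex Laplacian $\Box_J$ differs from the Riemannian one only through a trace of $\nabla J$, the \emph{Lee form} $\theta$.
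An identity of Gauduchon \cite{Gau84,Gau96} bounds $\theta$ in $L^2$ in terms of the curvature of $g$. This is too weak for
elliptic theory, which asks for a bound in $L^q$ with $q>2n$.

Khan \cite[Conjecture 5]{Khan1} conjectured that the following question nevertheless has a positive answer:
\emph{are the nonzero eigenvalues of the complex Laplacian of a compact Hermitian manifold bounded away from zero in terms of the
Riemannian metric alone}\,? He proved this, with a constant depending on $(M,g)$, for the structures which are $k$-Gauduchon for some
$k>n/2$ \cite[Theorem 13]{Khan1}, and he pointed out the role of a uniform estimate for the Gauduchon conformal factor.
He also obtained precompactness of the $k$-Gauduchon structures, for a certain range of $k$ \cite{Khan2}.

In this paper we prove the conjecture, with no assumption on $J$ or on the dimension, for every metric which is locally conformal
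to a real-analytic one (Theorem \ref{thm:main}). This covers the Einstein, the locally homogeneous and the conformally flat metrics.
In fact, the Lee forms of all the Hermitian structures of such a metric are uniformly bounded (Corollary \ref{cor:Lee}), and so are
their normalised Gauduchon factors. For Einstein metrics, the spectral bound depends only on the dimension and on bounds for the
curvature and the diameter (Theorem \ref{thm:Einstein}).

The method is twistorial. It is classical that a real-analytic Hermitian structure complexifies to a foliation by totally geodesic
null submanifolds; this is the setting of the Kerr theorem (see \cite{HugMas}). A priori, the foliation exists only on a neighbourhood
of $M$ which shrinks as $\nabla J$ grows. We show that its leaves, once prolonged, cannot meet or focus in a neighbourhood of $M$ which
is independent of $J$ (Theorem \ref{thm:extension}). Along each leaf this gives a holomorphic Jacobian without zeros, and the Lee form
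is read off from its logarithmic derivative.

For metrics which are only smooth, a rescaling argument then proves the conjecture in real dimension four, for the locally conformally
K\"ahler structures, and for the $k$-Gauduchon structures with any $1\leq k\leq n-1$; the last class contains the pluriclosed and the
astheno-K\"ahler structures (Theorem \ref{thm:smooth}). We do not settle the remaining case, that of an arbitrary Hermitian structure
for a general smooth metric in real dimension at least six. Example \ref{exm:sharp} shows that, in dimension six, no local pointwise
bound for $\theta$ can depend only on bounds for the metric and its derivatives.

\section{Brief review of Hermitian structures} \label{section:review}

Manifolds are connected, of real dimension $m=2n\geq4$. Hermitian structures are smooth, and no orientation is prescribed.
The metric $g$ and its Levi-Civita connection $\nabla$ are extended complex multilinearly.

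An orthogonal almost complex structure $J$ is determined by its $-\ii$ eigenbundle $T^{0,1}$, which is null and of rank $n$.
On $T^{0,1}$, the tensor $g(\nabla_XY,Z)$ is skew in $Y,Z$, and it is symmetric in $X,Y$ exactly when $J$ is integrable.
Hence $J$ is integrable if and only if this tensor vanishes, that is,
\begin{equation} \label{e:integrable}
\nabla_XY\in T^{0,1}\quad\text{for all sections $X,Y$ of $T^{0,1}$.}
\end{equation}

Locally, choose complex vector fields $E_1,\ldots,E_n$ with $g(E_a,E_b)=0$ and $g(E_a,\overline{E}_b)=\delta_{ab}$, such that $T^{0,1}$ is
spanned by $Z_a=E_a+\sum_b\mu_{ab}\overline{E}_b$, for a skew matrix of functions $\mu$. Then \eqref{e:integrable} reads
\begin{equation} \label{e:first}
Z_c(\mu_{ab})=P_{abc}(x,\mu)\;,
\end{equation}
where the $P_{abc}$ are polynomials in $\mu$ whose coefficients are given by the connection coefficients of the frame.
Writing $Z_c=\sum_l\zeta_c^l(x,\mu)\,\partial_l$ in local coordinates, we deduce
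\begin{equation} \label{e:second}
\sum_{c,k,l}\partial_k\bigl(\,\overline{\zeta_c^k}\,\zeta_c^l\,\partial_l\mu_{ab}\bigr)=\sum_{c,k}\partial_k\bigl(\,\overline{\zeta_c^k}\,P_{abc}\bigr)\;.
\end{equation}
The principal symbol of this quasilinear system, at a nonzero real covector $\eta$, is the positive scalar $\sum_c|\eta(Z_c)|^2$.
Therefore the interior Schauder estimates for systems in divergence form apply to it (see \cite[Chapter 5]{GiaMar}).
Also, smooth solutions of analytic elliptic systems are analytic \cite{Mor}. Thus, \emph{any Hermitian structure of a real-analytic
metric is real analytic}.

Let $\omega=g(J\cdot,\cdot)$. The Lee form is defined by $d\omega^{n-1}=\theta\wedge\omega^{n-1}$; equivalently, $\theta$ is the
$\omega$-trace of $d\omega$. If $g$ is replaced by $e^{2u}g$ then $\theta$ is replaced by $\theta+2(n-1)\,du$.
A frame $(e_i)$ of $T^{0,1}$ is \emph{unitary} if $g(e_i,\overline{e}_j)=\delta_{ij}$.

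\begin{lem} \label{lem:Lee}
For any unitary frame $(e_i)$ and any section $\xi$ of $T^{0,1}$, we have
$$\theta(\xi)=2\sum_jg(\nabla_{\overline{e}_j}\xi,e_j)\;.$$
\end{lem}
\begin{proof}
We have $\theta(\xi)=\ii\sum_jd\omega(\xi,e_j,\overline{e}_j)$. As the covariant derivatives of $\omega$ have no $(1,1)$ part,
$d\omega(\xi,e_j,\overline{e}_j)=g\bigl((\nabla_{\overline{e}_j}J)\xi,e_j\bigr)=-2\ii\,g(\nabla_{\overline{e}_j}\xi,e_j)$.
\end{proof}

We shall use the following standard facts (see \cite{Gau84,Gau96}). The norms $|\nabla J|$ and $|d\omega|$ bound each other, up to
factors depending only on $n$. The scalar and the $*$-scalar curvatures, both of which are contractions of the Riemannian curvature, satisfy
\begin{equation} \label{e:Gauduchon}
s-s^*=2\,\delta\theta+|\theta|^2\;.
\end{equation}
The complex Laplacian, normalised to agree with $\Delta={\rm div}\,{\rm grad}$ in the K\"ahler case, is
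\begin{equation} \label{e:Box}
\Box_Ju=\Delta u-g(\theta,du)\;.
\end{equation}
Finally, if $M$ is compact then the adjoint equation $\Delta w+{\rm div}(w\,\theta^{\sharp})=0$ has a positive solution $w$, unique up to
a constant factor. We call $w$ the \emph{Gauduchon factor}; the Gauduchon metric in the conformal class is $w^{1/(n-1)}g$.

\section{The null foliation of a Hermitian structure} \label{section:foliation}

We denote by $B_r\subseteq\R^m$ and $\BB_r\subseteq\C^m$ the open Euclidean balls of radius $r$ about the origin.
For vectors of $\C^m$, $|\cdot|$ is the Euclidean norm.

\begin{defn}
A Riemannian metric $h$ on $B_{100}$ is \emph{admissible} if its coefficients extend holomorphically to $\BB_{100}$ and satisfy
$|h_{kl}-\delta_{kl}|\leq\varepsilon_0$ there.
\end{defn}

Here $\varepsilon_0>0$ depends only on $n$. By the Cauchy estimates and the geodesic equation, we may fix it so small that the following hold.

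(a) The exponential map $\exp_z\xi$ of the holomorphic metric $h$ is defined and holomorphic for $z\in\BB_{11}$ and $|\xi|<40$, and its
differential with respect to $\xi$ is within $1/10$ of the identity. In particular, $\exp_z$ is a biholomorphism onto an open set
containing the ball of radius $30$ about $z$.

(b) At real points, the norm of $h$ and the Euclidean norm differ by a factor of at most $1.01$.

The real and imaginary parts of a null vector $\xi$ at a real point $x$ have the same length with respect to $h$. So, for such vectors,
(a) and (b) give
\begin{equation} \label{e:escape}
|{\rm Im}\exp_x\xi|\geq\tfrac12|\xi|\;,\qquad|\exp_x\xi-x|\leq\tfrac{11}{10}|\xi|\;.
\end{equation}
Note that any real-analytic metric becomes admissible, near a given point, after an affine change of coordinates and a constant rescaling.

Let $h$ be admissible and let $J$ be any Hermitian structure on $(B_{100},h)$. Define
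$$X=\bigl\{(x,\xi)\,\big|\,x\in B_{10}\,,\ \xi\in T_x^{0,1},\ |\xi|<10\bigr\}\;,$$
and put $p(x,\xi)=x$, $\Phi(x,\xi)=\exp_x\xi$ and $\Sigma_x=\Phi\bigl(p^{-1}(x)\bigr)$. Then $X$ is contractible,
$(p,\Phi)$ is an embedding of $X$ into $B_{10}\times\C^m$, and each $\Sigma_x$ is a connected complex submanifold of $\C^m$.

\begin{prop} \label{prop:complex}
There is a complex structure on $X$ for which $p:X\to(B_{10},J)$ and $\Phi:X\to\C^m$ are holomorphic.
Furthermore, each $\Sigma_x$ is null and totally geodesic.
\end{prop}
\begin{proof}
Fix $x_0\in B_{10}$. As $J$ is real analytic, near $x_0$ there is a real-analytic unitary frame $(e_i)$ of $T^{0,1}$, with any prescribed
value at $x_0$. Extend it holomorphically to a small neighbourhood of $x_0$ in $\C^m$, and let $D$ be the distribution which it spans.
By \eqref{e:integrable} and analytic continuation, $D$ is null and $\nabla_DD\subseteq D$. Hence $D$ is integrable, with totally geodesic
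leaves. In particular, $\Sigma_{x_0}$ agrees with a leaf near $x_0$. Its induced metric and its second fundamental form are holomorphic,
so they vanish on the whole of $\Sigma_{x_0}$.

For $s\in\C^n$ small and $t\in\C^n$ with $|t|<30$, define
\begin{equation} \label{e:Psi}
\tau(s)=x_0+\sum_js_j\,\overline{e}_j(x_0)\;,\qquad\Psi(s,t)=\exp_{\tau(s)}\Bigl(\sum_it_i\,e_i(\tau(s))\Bigr)\;.
\end{equation}
The map $\Psi$ is holomorphic and its differential at $(0,0)$ is invertible. Let $\sigma$ be the $s$-component of its local inverse.
For small $t$, the point $\Psi(s,t)$ lies on the leaf through $\tau(s)$, so $\ker d\sigma=D$. Consequently, the restriction of $\sigma$
to the real points near $x_0$ is a holomorphic chart for $J$.

Let $x$ be real and close to $x_0$, and put $s=\sigma(x)$. For small $\xi\in T_x^{0,1}$ we have $\sigma(\exp_x\xi)=s$, and therefore
$$\exp_{\tau(s)}^{-1}(\exp_x\xi)\in D_{\tau(s)}\;.$$
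By (a), the left hand side is holomorphic in $\xi$, and of norm less than $14$, on the whole ball $|\xi|<10$ of $T_x^{0,1}$.
So the relation holds on this ball. We obtain
\begin{equation} \label{e:chart}
\Phi(x,\xi)=\Psi\bigl(\sigma(x),T(x,\xi)\bigr)\;,\qquad T\Bigl(x_0,\sum_it_i\,e_i(x_0)\Bigr)=t\;,
\end{equation}
where $T$ is smooth and is an open embedding on each fibre of $p$. Thus $(\sigma,T)$ is a chart of $X$ in which $p$ and $\Phi$ are
holomorphic. As $(p,\Phi)$ is an embedding, it follows that its image is a complex submanifold of $(B_{10},J)\times\C^m$.
\end{proof}

The next result is the basis of all our estimates. Its point is that the ball $\BB_1$ does not depend on $J$.

\begin{thm} \label{thm:extension}
The map $\Phi$ restricts to a biholomorphism from $\Phi^{-1}(\BB_1)$ onto $\BB_1$.
\end{thm}
\begin{proof}
Let $\gamma:X\to{\rm Gr}_n(\C^m)$ associate to $(x,\xi)$ the tangent space of $\Sigma_x$ at $\Phi(x,\xi)$. This map is holomorphic, since
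$\gamma=d\Phi(\ker dp)$. We first show that $(\Phi,\gamma)$ is an immersion.

Let $u\mapsto(x(u),\xi(u))$ be a real curve in $X$ whose velocity at $u=0$ is annihilated by $d\Phi$ and $d\gamma$.
Consider the geodesics $c_u(t)=\exp_{x(u)}\bigl(t\,\xi(u)\bigr)$, $0\leq t\leq1$, and the Jacobi field $V=\partial_uc_u|_{u=0}$.
Then $V(1)=0$. Also, on differentiating the relation $c_u'(1)\in\gamma(x(u),\xi(u))$, we find that $V'(1)$ is tangent to $\Sigma_{x(0)}$.
As this submanifold is totally geodesic, $V$ is everywhere tangent to it. Hence the real vector $V(0)=\dot{x}(0)$ belongs to $T^{0,1}$,
and so it is zero. The velocity of the curve is thus tangent to a fibre of $p$. As $\Phi$ is an immersion on this fibre, the velocity vanishes.

It follows that $X$ carries a K\"ahler form, pulled back from $\C^m\times{\rm Gr}_n(\C^m)$. This form is exact, because $X$ is contractible.
By Stokes' theorem, $X$ has no compact analytic subset of positive dimension.

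Now, if $\Phi(x,\xi)\in\BB_1$ then \eqref{e:escape} gives $|\xi|<2$ and $|x|<4$. Hence $\Phi:\Phi^{-1}(\BB_1)\to\BB_1$ is proper.
Its fibres are compact analytic sets, so they are finite. A proper holomorphic map with finite fibres, between manifolds of the same
dimension and with connected target, is a branched covering. In particular, the number of points of a fibre, counted with their
positive multiplicities, is constant.

We compute this number over a real point $x\in B_1$. By \eqref{e:escape}, the fibre consists of $(x,0)$ alone. The differential of $\Phi$
there is $(v,\xi)\mapsto v+\xi$, which is an isomorphism from $\R^m\oplus T_x^{0,1}$ onto $\C^m$. So the number is one, and $\Phi$ is
bijective over $\BB_1$.
\end{proof}

\begin{cor}
Let $(M,g)$ be compact and real analytic. Then $M$ has a complexification $U$ such that, for every Hermitian structure $J$ on $(M,g)$, the
identity of $M$ extends to a holomorphic submersion $U\to(M,J)$ whose fibres are null and totally geodesic.
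\end{cor}
\begin{proof}
Take finitely many admissible charts whose balls $B_{1/2}$ cover $M$. In each of them, $p\circ\Phi^{-1}$ is the required extension
on $\BB_1$. Let $U$ be a tubular neighbourhood of $M$, in some complexification, so thin that its part over each $B_{1/2}$ lies in the
corresponding $\BB_1$. Every component of the intersection of two such parts meets $M$, so the local extensions agree.
\end{proof}

\section{Estimates for the Lee form} \label{section:Lee}

We keep the notations of Section \ref{section:foliation}. Endow $X$ with the measure $dx\,d\xi$, where $d\xi$ is the Lebesgue measure of
the Hermitian space $T_x^{0,1}$, and let $\Jac\Phi\geq0$ be the corresponding real Jacobian of $\Phi$.

Let $K$ be the set of pairs $(x,e)$, where $x\in\overline{B}_{1/2}$ and $e=(e_1,\ldots,e_n)$ are vectors of $\C^m$ with $h_x(e_i,e_j)=0$
and $h_x(e_i,\overline{e}_j)=\delta_{ij}$. It is a compact semianalytic set, which depends only on $h$.
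Let $Q=\{t\in\C^n\,|\;|t|\leq1/4\}$.

\begin{lem} \label{lem:Jacobian}
There are functions $F_1,\ldots,F_N$, depending only on $h$, which are real analytic near $K\times Q$, holomorphic in $t$, and have the
following property. For any Hermitian structure $J$, any $x\in\overline{B}_{1/2}$ and any unitary basis $e$ of $T_x^{0,1}$, some linear
combination $f$ of the functions $F_\alpha(x,e,\cdot)$ satisfies, with $\xi=\sum_it_ie_i$:

{\rm (i)} $\Jac\Phi(x,\xi)=|f(t)|^2\Jac\Phi(x,0)$;

{\rm (ii)} $f$ has no zero in $Q$;

{\rm (iii)} $f(t)=1+\tfrac12\theta(\xi)-\xi\bigl(\log\sqrt{\det h}\,\bigr)+O(|t|^2)$.
\end{lem}
\begin{proof}
Use \eqref{e:Psi} with $x_0=x$ and with a frame extending $e$, and define
$$f(t)=\det d\Psi(0,t)\big/\det d\Psi(0,0)\;.$$
Put $a_{ij}=\partial_{\overline{e}_j}e_i\in\C^m$. Denote by $d_1\exp$ and $d_2\exp$ the differentials of $\exp_z\xi$ with respect to $z$
and $\xi$, taken at $(x,\xi)$. The columns of $d\Psi(0,t)$ are
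$$\frac{\partial\Psi}{\partial s_j}=d_1\exp(\overline{e}_j)+d_2\exp\Bigl(\sum_it_i\,a_{ij}\Bigr)\;,\qquad
\frac{\partial\Psi}{\partial t_i}=d_2\exp(e_i)\;.$$
So $f$ is a polynomial of degree at most $n$ in the components of the $a_{ij}$. The coefficients of this polynomial are functions of
$(x,e,t)$ determined by $h$, and we take them as the $F_\alpha$.

By \eqref{e:chart}, along the fibre over $x$ the differential of the chart $(\sigma,T)$ is block triangular, with determinant independent
of $t$. This gives (i).

If $t\in Q$ then $\Phi(x,\xi)\in\BB_1$, by \eqref{e:escape}. So (ii) follows from (i) and Theorem \ref{thm:extension}.

Finally, $\exp_z\xi=z+\xi-\tfrac12\Gamma_z(\xi,\xi)+O(|\xi|^3)$, where $\Gamma$ denotes the Christoffel symbols.
Regard $\xi=\sum_it_ie_i$ as a vector field. Up to $O(|t|^2)$, the columns above are
$\overline{e}_j+\nabla_{\overline{e}_j}\xi-\Gamma(\overline{e}_j,\xi)$ and $e_i-\Gamma(e_i,\xi)$. Hence the linear part of $f$ is
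$$\sum_jh(\nabla_{\overline{e}_j}\xi,e_j)-{\rm trace}\,\Gamma(\cdot,\xi)\;,$$
and (iii) follows from Lemma \ref{lem:Lee}.
\end{proof}

\begin{thm} \label{thm:Lee}
Let $h$ be admissible. The Lee form of any Hermitian structure on $(B_{100},h)$ satisfies
$$\sup_{B_{1/2}}|\theta|\leq C(h)\;,\qquad\int_{B_{1/2}}e^{|\theta|/24}\,dx\leq C(n)\;,$$
where $C(h)$ depends only on $h$, and $C(n)$ only on $n$.
\end{thm}
\begin{proof}
Write $f_x$ for the function given by Lemma \ref{lem:Jacobian} at $x$. In this proof, $C$ denotes constants depending only on $n$.
As $|\theta|^2=2\sum_i|\theta(e_i)|^2$, assertion (iii) gives
\begin{equation} \label{e:theta_f}
|\theta_x|\leq3\,|df_x(0)|+C\;.
\end{equation}
The first estimate now follows from Lemma \ref{lem:Jacobian}(ii) and Proposition \ref{prop:family}.

For the second, let $S(x)$ be the maximum of $|f_x|^2$ on $\{|t|\leq1/8\}$. Since $f_x$ has no zeros, it has a holomorphic logarithm
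which vanishes at $0$, and the real part of this logarithm is at most $\tfrac12\log S(x)$ on that ball. Carath\'eodory's inequality,
applied on the lines through the origin, gives $|df_x(0)|\leq8\log S(x)$. By \eqref{e:theta_f} and the mean value inequality,
$$e^{|\theta_x|/24}\leq C\,S(x)\leq C\int_Q|f_x(t)|^2\,dt\;.$$
By \eqref{e:escape}, $\Jac\Phi(x,0)\geq1/C$. Therefore, by Lemma \ref{lem:Jacobian}(i),
$$\int_{B_{1/2}}e^{|\theta|/24}\,dx\leq C\int_{\Phi^{-1}(\BB_1)}\Jac\Phi\;dx\,d\xi\;.$$
By Theorem \ref{thm:extension}, the last integral is the volume of $\BB_1$.
\end{proof}

\begin{defn}
A smooth metric is \emph{conformally analytic} if each point has a chart in which the metric is conformal to a real-analytic one.
\end{defn}

\begin{cor} \label{cor:Lee}
If $M$ is compact and $g$ is conformally analytic then there is a constant $C$ such that $|\theta|\leq C$ for every Hermitian structure on $(M,g)$.
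\end{cor}
\begin{proof}
Cover $M$ by the balls $B_{1/2}$ of finitely many charts in which $g=e^{2u}h$, with $h$ admissible. The Lee forms of $g$ and $h$ differ by
$2(n-1)\,du$, which does not depend on $J$.
\end{proof}

\begin{cor} \label{cor:flat}
Every Hermitian structure on the Euclidean space $\R^{2n}$ has $\theta=0$.
\end{cor}
\begin{proof}
Pull back the structure by $y\mapsto x+Ry$, and apply the first estimate of Theorem \ref{thm:Lee} to the Euclidean metric.
This gives $R\,|\theta_x|\leq C$, for all $R>0$.
\end{proof}

If $n=2$ then Corollary \ref{cor:flat} is the result of \cite{Woo} recalled in the Introduction.

We end this section by showing that the first constant of Theorem \ref{thm:Lee}, unlike the second, cannot be chosen independently of $h$.

\begin{exm} \label{exm:sharp}
Let $(z,w,v)$ be the coordinates of $\C^3=\R^6$. For $A>0$, put $k=e^{A\overline{z}-A^2}$ and $\mu=v/k$, and define
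$$\alpha=dz+\mu\,d\overline{w}\;,\qquad\beta=dw-\mu\,d\overline{z}\;,\qquad\chi=dv-Ak\,dw\;.$$
The metric $h_A=|dz|^2+|dw|^2+|\chi|^2$ is admissible for large $A$. Indeed, as $A\to\infty$, its holomorphic extension tends to the
Euclidean metric uniformly on compact sets.

The forms $\alpha,\beta,\chi$ span a null subspace, so they are the $(1,0)$-forms of an orthogonal almost complex structure $J_A$.
We have $k\,d\mu=\chi+Ak\beta$ and $d\chi=-A^2k\,d\overline{z}\wedge\beta$. Hence $J_A$ is integrable.

Write $\omega=\omega_\mu+\omega'$, where $\omega'=\tfrac{\ii}{2}\chi\wedge\overline{\chi}$. Then $\tfrac12\omega_\mu^2$ is the
Euclidean volume form of $\C^2$, and
$$\omega_\mu=\omega_0+\ii\,\overline{\mu}\,dz\wedge dw-\ii\,\mu\,d\overline{z}\wedge d\overline{w}+O(|\mu|^2)\;,$$
with $\omega_0$ the standard K\"ahler form of $\C^2$. Along $\{v=0\}$ we have $\omega_0\wedge d\chi=0$, and $d\mu=A\,dw$ modulo $\chi$.
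Thus, along this set,
$$\tfrac12\,d\omega^2=d\omega_\mu\wedge\omega'=2A\,(dz+d\overline{z})\wedge\omega_0\wedge\omega'\;.$$
It follows that $|\theta|=4A$ at the origin.
\end{exm}

\section{The spectrum of the complex Laplacian} \label{section:spectrum}

The operator $\Box_J$ need not be self-adjoint, so we allow complex eigenvalues. In the next statement, the local isometries are not
required to be injective.

\begin{prop} \label{prop:Harnack}
Let $(M,g,J)$ be a compact Hermitian manifold and let $r,A,d>0$, with $\diam M\leq d$. Suppose that each $x\in M$ is the image of the
origin under a local isometry $(B_{1/2},h)\to(M,r^{-2}g)$ such that $\tfrac12\delta\leq h\leq2\delta$ and the pulled back Lee form has norm
at most $A$ in $L^{2m}(B_{1/2})$. Then there is a constant $C$, depending only on $n,r,A,d$, such that:

{\rm (i)} $\max u-\min u\leq C\max|\Box_Ju|$, for every smooth real function $u$;

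{\rm (ii)} the Gauduchon factor satisfies $\max w\leq C\min w$;

{\rm (iii)} every nonzero eigenvalue $\lambda$ of $\Box_J$ satisfies $|\lambda|\geq1/C$.
\end{prop}
\begin{proof}
On $B_{1/2}$, the operator \eqref{e:Box} and its adjoint are uniformly elliptic and in divergence form, with lower order coefficients
bounded in $L^{2m}$. As $2m>m$, the Harnack inequality of \cite{Ser} applies: if $L$ is either of these operators and $v\geq0$, then
$$\sup_{B_{1/8}}v\leq C_1\Bigl(\inf_{B_{1/8}}v+\sup_{B_{1/2}}|Lv|\Bigr)\;,$$
with $C_1$ depending only on $n$ and $A$. By lifting paths, we see that the image of $B_{1/8}$ contains the ball of $(M,g)$ with centre $x$
and radius $r/16$.

Apply the inequality to $v=u-\min u$, at successive points of a minimising geodesic from a minimum point of $u$ to a maximum point.
The number of steps is bounded in terms of $d/r$, so we obtain (i). The same argument, applied to $w$ and the adjoint operator, gives (ii).

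Let $\Box_Ju=\lambda u$, with $\lambda\neq0$ and $u\neq0$. Multiplying $u$ by a constant, we may suppose that $\max|u|=\max{\rm Re}\,u=1$.
As $\lambda\int_Muw=\int_M(\Box_Ju)\,w=0$, the function ${\rm Re}\,u$ vanishes somewhere. Then (i), applied to ${\rm Re}\,u$, gives
$1\leq C|\lambda|$.
\end{proof}

We can now prove Khan's conjecture for the conformally analytic metrics.

\begin{thm} \label{thm:main}
Let $M$ be compact and let $g$ be conformally analytic. Then there is a constant $C$, depending only on $(M,g)$, such that for every
Hermitian structure $J$ on $(M,g)$ the nonzero eigenvalues of $\Box_J$ satisfy $|\lambda|\geq1/C$, and the Gauduchon factor satisfies
$\max w\leq C\min w$.
\end{thm}
\begin{proof}
By Corollary \ref{cor:Lee}, the hypotheses of Proposition \ref{prop:Harnack} hold in rescaled normal coordinates, with $r$ and $A$
independent of $J$.
\end{proof}

The integral estimate of Theorem \ref{thm:Lee} allows the metric to vary as well.

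\begin{thm} \label{thm:Einstein}
Let $(M,g)$ be a compact Einstein manifold with $\diam M\leq d$ and with sectional curvature bounded in absolute value by $\Lambda$.
Then the constant of Theorem \ref{thm:main} can be chosen to depend only on $n$, $\Lambda$ and $d$.
\end{thm}
\begin{proof}
Let $x\in M$, and pull back $g$ by $\exp_x$ to a ball of $T_xM$ inside the conjugate radius. By \cite{JosKar}, about the origin there are
harmonic coordinates whose size, and in which the $C^{1,\alpha}$ norms of the metric and of its inverse, are controlled by $n$ and $\Lambda$.
In these coordinates the Einstein equation is an analytic elliptic system \cite{DeTKaz}, with Einstein constant bounded by $(m-1)\Lambda$.
The Schauder estimates and the interior analytic estimates of \cite{Mor} extend the coefficients of the metric holomorphically to a complex
ball, with radius and bounds again controlled by $n$ and $\Lambda$.

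After a linear change of coordinates we thus obtain $r=r(n,\Lambda)>0$ and a local isometry $(B_{100},h)\to(M,r^{-2}g)$, sending $0$ to $x$,
with $h$ admissible. The second estimate of Theorem \ref{thm:Lee} bounds the pulled back Lee form in $L^{2m}(B_{1/2})$, in terms of $n$ only.
Now apply Proposition \ref{prop:Harnack}.
\end{proof}

Note that no lower bound on the volume or on the injectivity radius is needed here.

\section{Smooth metrics} \label{section:smooth}

In this section $(M,g)$ is any compact smooth Riemannian manifold whose sectional curvature is bounded in absolute value by $\Lambda$.

\begin{prop} \label{prop:sublinear}
For each $\varepsilon>0$ there is a constant $C$, depending only on $n$ and $\varepsilon$, such that every Hermitian structure on $(M,g)$ satisfies
$$\max|\theta|\leq\varepsilon\max|\nabla J|+C\sqrt{\Lambda}\;.$$
\end{prop}
\begin{proof}
Otherwise, there are manifolds $(M_j,g_j,J_j)$, with curvature bounds $\Lambda_j$, and points $x_j\in M_j$ such that
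$|\theta_j(x_j)|>\varepsilon\max|\nabla J_j|+j\sqrt{\Lambda_j}$. This inequality is scale invariant, so we may suppose that
$\max|\nabla J_j|=1$. Then the $\theta_j$ are uniformly bounded, and therefore $\Lambda_j\to0$.

Pull back by $\exp_{x_j}$ and pass to harmonic coordinates \cite{JosKar}. We obtain metrics, on balls exhausting $\R^m$, which converge
to the Euclidean metric in $C^{1,\alpha}_{\rm loc}$. The $J_j$ are locally uniformly Lipschitz, so a subsequence converges locally uniformly
to some $J$.

Near any point, we may write the $J_j$ as in Section \ref{section:review}, using frames which converge in $C^{1,\alpha}$ to a constant frame.
In \eqref{e:second}, the functions $\zeta_c^l$ and $P_{abc}$ are then bounded in $C^{0,\alpha}$. By the Schauder estimates, the $J_j$ are
bounded in $C^{1,\alpha}_{\rm loc}$, and so they converge in $C^1_{\rm loc}$. The limit $J$ satisfies \eqref{e:first} for the Euclidean
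metric, and it is smooth, by \eqref{e:second}. Thus $J$ is a Hermitian structure on $\R^m$ with $|\theta(0)|\geq\varepsilon$.
This contradicts Corollary \ref{cor:flat}.
\end{proof}

Recall that a Hermitian manifold is \emph{$k$-Gauduchon}, $(1\leq k\leq n-1)$, if
$\partial\overline{\partial}(\omega^k)\wedge\omega^{n-k-1}=0$. The pluriclosed manifolds are $1$-Gauduchon and, for $n\geq3$, the
astheno-K\"ahler ones are $(n-2)$-Gauduchon.

\begin{thm} \label{thm:smooth}
Let $J$ be a Hermitian structure on $(M,g)$, with $\diam M\leq d$, and suppose that one of the following holds:

{\rm (i)} $n=2$;

{\rm (ii)} $(M,g,J)$ is locally conformally K\"ahler;

{\rm (iii)} $(M,g,J)$ is $k$-Gauduchon, for some $1\leq k\leq n-2$;

{\rm (iv)} $(M,g,J)$ is $(n-1)$-Gauduchon.

Then $|\theta|\leq C(n)\sqrt{\Lambda}$, and the conclusions of Theorem \ref{thm:main} hold for $J$ with a constant depending only on $n$,
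$\Lambda$ and $d$. Moreover, in the cases {\rm (i)--(iii)} we have $|\nabla J|\leq C(n)\sqrt{\Lambda}$, and the set of all such structures
on $(M,g)$ is compact in the $C^\infty$ topology.
\end{thm}
\begin{proof}
The form $\ii\partial\overline{\partial}\omega^{n-1}$ is a nonzero constant multiple of $(\delta\theta)\,\omega^n$. So in the case (iv)
we have $\delta\theta=0$, and the bound on $\theta$ is a well-known consequence of \eqref{e:Gauduchon}.

In the other cases we claim that, pointwise,
\begin{equation} \label{e:reverse}
|\nabla J|\leq C(n)\bigl(|\theta|+\sqrt{\Lambda}\,\bigr)\;.
\end{equation}
Write $d\omega=\psi+\tfrac{1}{n-1}\,\theta\wedge\omega$, with $\psi$ primitive. In the cases (i) and (ii) we have $\psi=0$, which proves the claim.

In the case (iii), define functions $a$ and $b$ by
$$\ii\partial\overline{\partial}\omega\wedge\omega^{n-2}=a\,\omega^n\;,\qquad
\ii\,\partial\omega\wedge\overline{\partial}\omega\wedge\omega^{n-3}=b\,\omega^n\;.$$
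Then $\ii\partial\overline{\partial}(\omega^l)\wedge\omega^{n-l-1}=l\bigl(a+(l-1)b\bigr)\omega^n$, for $1\leq l\leq n-1$.
Taking $l=k$ and $l=n-1$, we find that $(n-1-k)\,b$ is a constant multiple of $\delta\theta$. As $k\neq n-1$, \eqref{e:Gauduchon} gives
$|b|\leq C(n)\bigl(|\theta|^2+\Lambda\bigr)$. On the other hand, the pointwise Hodge--Riemann relations give
$b=c_1|\theta|^2+c_2|\psi|^2$, where $c_1$ and $c_2$ depend only on $n$, and $c_2\neq0$. This proves \eqref{e:reverse}.

Combining \eqref{e:reverse} with Proposition \ref{prop:sublinear}, for $\varepsilon$ small in terms of $n$, we obtain
$|\nabla J|\leq C(n)\sqrt{\Lambda}$, and hence also the bound on $\theta$.

In all four cases, the spectral bound and the bound on the Gauduchon factor now follow from Proposition \ref{prop:Harnack}.
Indeed, by Rauch's comparison theorem, its hypotheses hold in rescaled normal coordinates, with $r$ and $A$ depending only on $n$ and $\Lambda$.

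Finally, for fixed $g$, the bound on $\nabla J$ and the Schauder estimates for \eqref{e:second} bound all the derivatives of $J$.
As the conditions (i)--(iii) are closed, the last assertion follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\appendix

\section{Functions without zeros in analytic families}

The following fact is close to the Bernstein inequalities for analytic families (cf.\ \cite{RoyYom}). We derive it from two standard
properties of subanalytic sets (see \cite{BieMil,Hir}): complements of subanalytic sets are subanalytic, and any point in the closure of a
subanalytic set is the endpoint of a real-analytic arc whose other points lie in the set.

\begin{prop} \label{prop:family}
Let $K$ be a compact semianalytic subset of a Euclidean space, and let $Q\subseteq\C^n$ be a closed ball centred at the origin.
Let $F_1,\ldots,F_N$ be real analytic near $K\times Q$ and holomorphic in the second variable. Then there is a constant $C$ such that
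$$|df(0)|\leq C\,|f(0)|$$
for every function $f=\sum_\alpha c_\alpha F_\alpha(\kappa,\cdot)$, with $\kappa\in K$ and $c\in\C^N$, which has no zero in $Q$.
\end{prop}
\begin{proof}
We may suppose that $|c|=1$; denote the corresponding function by $f_{\kappa,c}$. Let $\mathcal{S}$ be the set of triples
$(\kappa,c,\varepsilon)$, with $0<\varepsilon\leq1$, such that $f_{\kappa,c}$ has no zero in $Q$ and
$|f_{\kappa,c}(0)|\leq\varepsilon\,|df_{\kappa,c}(0)|$. The pairs $(\kappa,c)$ for which $f_{\kappa,c}$ has a zero in $Q$ form the
projection of a compact semianalytic set. Hence $\mathcal{S}$ is subanalytic.

If the assertion fails then the closure of $\mathcal{S}$ contains a point with $\varepsilon=0$. So there is a real-analytic arc
$u\mapsto(\kappa(u),c(u),\varepsilon(u))$, with $\varepsilon(0)=0$, which lies in $\mathcal{S}$ for small $u>0$.
Put $f_u=f_{\kappa(u),c(u)}$. Expanding in powers of $u$, we obtain
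$$f_u=u^l\bigl(\varphi+O(u)\bigr)$$
uniformly on $Q$, where $l\geq0$ and $\varphi$ is holomorphic and not identically zero. By Hurwitz's theorem, $\varphi(0)\neq0$.
Therefore $|df_u(0)|/|f_u(0)|$ has a finite limit as $u\to0$. This is impossible, since this quotient is at least $1/\varepsilon(u)$.
\end{proof}

\end{document}
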